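\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\bF}{\mathbf F}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\br}[1]{\langle #1\rangle}

\title[An exclusion process for interpolation polynomials]{An exclusion process for\\ interpolation Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stationary weights of the multispecies ASEP on a ring are the ASEP polynomials at $x_1=\dots=x_n=q=1$. Ben Dali and Williams identified two obstacles to an analogue of this theorem for interpolation polynomials: their signs vary at this point, and they fail the qKZ equations. We overcome both. We characterize the interpolation ASEP polynomials, for generic $q$, by inhomogeneous qKZ equations, and we lift them to Laurent polynomials which sum to Okounkov's interpolation polynomial of type $BC$. At $x_1=\dots=x_n=q=1$ these lifts are the stationary weights of a new process, the \emph{interpolation ASEP}, which is the multispecies ASEP on a segment with one particle-conserving boundary move. This process is a limit of a commuting family of Markov chains, whose stationary distribution we find for general $x_i$. The interpolation $t$-Push TASEP of Ben Dali and Williams is another limit, so it is integrable and their theorem follows. We also show that the interpolation measures undergo a condensation transition.
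\end{abstract}

\maketitle

\begin{center}
\emph{Cut the ring open;\\ one particle runs its laps\\ and all signs agree}
\end{center}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Macdonald polynomials govern the long-time behavior of several particle systems on a ring. Cantini, de Gier and Wheeler \cite{CGW} proved that the stationary weights of the \emph{multispecies asymmetric simple exclusion process (ASEP)} are the \emph{ASEP polynomials} $F_\mu$ at $x_1=\dots=x_n=q=1$. Ayyer, Martin and Williams \cite{AMW} brought in the variables $x_i$ by means of the \emph{$t$-Push TASEP}. Ben Dali and Williams \cite{BW2} then extended the second result to the \emph{interpolation ASEP polynomials} $F^*_\mu$, using a chain that they call the \emph{interpolation $t$-Push TASEP}.

The first result has had no such extension, and two reasons are given in \cite[Section 1.4]{BW2}. The $F^*_\mu$ need not be positive at $x_1=\dots=x_n=q=1$. They also lack the cyclic symmetry in the \emph{qKZ equations}, on which the proof in \cite{CGW} rests. Ben Dali and Williams ask for an algebraic characterization of the $F^*_\mu$ whose top homogeneous part is the qKZ system.

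In this article we give that characterization (Theorem \ref{thm:qkz}), and we construct an ASEP for interpolation polynomials. The sign problem disappears one level higher in the hierarchy, for Okounkov's polynomials of type $BC$. Our main theorem (Theorem \ref{thm:main}) determines the stationary distribution of this ASEP, and of a commuting family of chains with site parameters $x_i$, for any collection of particles. The main theorem of \cite{BW2} is a limiting case (Corollary \ref{cor:push}).

\subsection{Interpolation polynomials}
Fix $n\ge2$. For a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, let $S_n(\lambda)$ be the set of its rearrangements. For $\mu\in\NN^n$ put
\[
\ell_i(\mu)=\#\{j<i:\mu_j\le\mu_i\}+\#\{j>i:\mu_j<\mu_i\},\qquad
\hat\mu_i=q^{\mu_i}t^{\ell_i(\mu)}.
\]
Throughout, $c=t^{1-n}$ and $\br z=z+z^{-1}$. The interpolation points of \cite{BW1,BW2} are the points $c\hat\mu$. The \emph{top component} of a Laurent polynomial is its homogeneous part of largest total degree. The parameters $q,t,a$ are indeterminates until we specialize them.

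Knop and Sahi \cite{Kn,Sa} showed that a polynomial of degree at most $d$ is determined by its values at the points $c\hat\nu$ with $|\nu|\le d$. Each homogeneous polynomial $f$ of degree $d$ is therefore the top component of a unique polynomial $\psi^*(f)$ that vanishes at $c\hat\nu$ for $|\nu|<d$. The linear map $\psi^*$ sends the symmetric and nonsymmetric Macdonald polynomials $P_\lambda$, $E_\mu$ and the ASEP polynomials $F_\mu$ to their interpolation versions $P^*_\lambda$, $E^*_\mu$ and $F^*_\mu$; see \cite[Appendix A]{BW2}.

Let $W$ be the group generated by the permutations and inversions of $x_1,\dots,x_n$.

\begin{thm}[\cite{Ok}; see also \cite{Ko}]\label{thm:ok}
There is a unique $W$-invariant Laurent polynomial $P^{\BC}_\lambda(x;q,t,a)$ which has top component $P_\lambda(x;q,t)$ and vanishes at $a\hat\kappa$ for every partition $\kappa$ with $|\kappa|<|\lambda|$.
\end{thm}

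This is the \emph{interpolation Macdonald polynomial of type $BC$}. It is the building block of Okounkov's binomial formula for Koornwinder polynomials.

\subsection{The interpolation ASEP}
We view $\mu\in S_n(\lambda)$ as a configuration on the sites $1,\dots,n$, with a particle labeled $\mu_i$ at site $i$.

\begin{definition}
In a \emph{lap}, the particle at site $1$ is lifted and becomes \emph{active}, and the active particle visits the sites $2,\dots,n$ in order. At a site holding a smaller label, it moves on with probability $t$; otherwise it takes that site, and the former occupant becomes active. It moves past all other sites. At the end, the active particle is set down at site $1$.
\end{definition}

\begin{definition}[The interpolation ASEP]
Let $0<t,a<1$. The \emph{interpolation ASEP} with content $\lambda$ is the continuous-time Markov chain on $S_n(\lambda)$ with the following moves.
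\begin{enumerate}
\item For $1\le i<n$, the particles at sites $i$ and $i+1$ are exchanged at rate $1$ if $\mu_i<\mu_{i+1}$, and at rate $t$ if $\mu_i>\mu_{i+1}$.
\item For each $k\ge1$, at rate $(1-t)a^k$, a run of $k$ consecutive laps is performed.
\end{enumerate}
\end{definition}

Thus we take the multispecies ASEP on a ring and replace the bond between sites $n$ and $1$ by a $t$-Push move with a random lifetime.

We encode these moves by matrices indexed by $S_n(\lambda)$. They act on row vectors, so products are read from left to right. Let $L_i$ be the generator of the exchanges at sites $i,i+1$. Let $\Omega$ have entry $q^{\mu_n}$ in row $\mu$ and column $(\mu_n,\mu_1,\dots,\mu_{n-1})$, and zeros elsewhere. Put
\[
\sigma_i=1+L_i,\qquad Y=\sigma_1\cdots\sigma_{n-1}\Omega,\qquad
R_i(u)=1+\frac{1-u}{1-tu}L_i,\qquad K(z)=\frac{z-aY}{z-a}.
\]
At $q=1$ the matrix $Y$ is the transition matrix of a lap: the factors $\sigma_i$ carry the active particle to the end of the word, and $\Omega$ returns it to the front. Hence the interpolation ASEP has generator
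\[
\cL=\sum_{i=1}^{n-1}L_i+(1-t)\sum_{k\ge1}a^k(Y^k-1).
\]

\subsection{Inhomogeneous qKZ equations}
Let $s_i$ exchange the coordinates $i$ and $i+1$. The qKZ equations for the row vector $\bF=(F_\mu)_{\mu\in S_n(\lambda)}$ are
\begin{align}
\bF(s_ix)&=\bF(x)R_i(x_i/x_{i+1})\qquad(1\le i<n),\label{eq:exch}\\
\bF(x)&=\bF(x_2,\dots,x_n,x_1/q)\,\Omega.\label{eq:cyc}
\end{align}
The next theorem answers the question of Ben Dali and Williams.

\begin{thm}\label{thm:qkz}
Up to a scalar, $\bF^*=(F^*_\mu)_{\mu\in S_n(\lambda)}$ is the only vector of Laurent polynomials that satisfies \eqref{eq:exch} and
\begin{equation}\label{eq:cycstar}
\bF^*(x)\,(x_1-cY)=(x_1-c)\,\bF^*(x_2,\dots,x_n,x_1/q)\,\Omega.
\end{equation}
The top component of \eqref{eq:cycstar} is \eqref{eq:cyc}.
\end{thm}

In type $BC$, two reflections take the place of the cyclic equation.

\begin{thm}\label{thm:bc}
Up to a scalar, there is a unique nonzero vector $\bF^{\BC}=(F^{\BC}_\mu)_{\mu\in S_n(\lambda)}$ of Laurent polynomials that satisfies \eqref{eq:exch} and
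\begin{align}
\bF^{\BC}(x_1,\dots,x_{n-1},1/x_n)&=\bF^{\BC}(x),\label{eq:right}\\
\bF^{\BC}(q/x_1,x_2,\dots,x_n)\,K(q/x_1)&=\bF^{\BC}(x)\,K(x_1).\label{eq:left}
\end{align}
It can be scaled so that $F^{\BC}_\mu(x;q,t,a)$ has top component $F_\mu$. The coefficients then have no poles for $0<q\le1$, $0<t<1$, $a\neq0$, and
\begin{equation}\label{eq:sumlimit}
\sum_{\mu\in S_n(\lambda)}F^{\BC}_\mu=P^{\BC}_\lambda,\qquad
\lim_{\rho\to\infty}\rho^{-|\lambda|}F^{\BC}_\mu(\rho x;q,t,\rho c)=F^*_\mu(x;q,t).
\end{equation}
\end{thm}

Proposition \ref{prop:rec} gives an explicit recursion for these polynomials.

\subsection{Stationary distributions}
Now let $q=1$. Put
\begin{equation}\label{eq:B}
B(z)=K(z)K(1/z)^{-1}=\frac{1-az}{1-a/z}\Big(1+(1-z^{-2})\sum_{k\ge1}(az)^kY^k\Big),
\end{equation}
where the series is valid for $|az|<1$. For $1<z<1/a$, this matrix performs a random number of laps. For $0\le u\le 1$, the matrix $R_i(u)$ is stochastic.

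\begin{definition}
For $1\le j\le n$ let
\begin{align*}
d_j&=\prod_{k<j}\big(\br{z/t}-\br{x_k}\big)\prod_{k>j}\big(\br z-\br{x_k}\big),\\
Q_j&=R_{j-1}\Big(\frac{x_{j-1}}z\Big)\cdots R_1\Big(\frac{x_1}z\Big)\,B(z)\,R_1\Big(\frac1{x_1z}\Big)\cdots R_{j-1}\Big(\frac1{x_{j-1}z}\Big),
\end{align*}
and set $\PP_z=\PP_z(x)=\sum_jd_jQ_j\big/\sum_jd_j$.
\end{definition}

In words, a site $j$ is chosen with probability proportional to $d_j$. Its particle travels to site $1$, runs some laps, and travels back, and at each encounter it may hand over its role to the particle that it meets.

Let $h_k$ be the complete symmetric polynomial, let $\lambda'$ be the conjugate of $\lambda$, and put $w_r=(1-at^r)^2/(at^r)$. Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $\lambda$ be any partition with $n$ parts, and let $0<t,a<1$.
\begin{enumerate}
\item The interpolation ASEP with content $\lambda$ has stationary distribution
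\[
\pi(\mu)=\frac{F^{\BC}_\mu(1,\dots,1;1,t,a)}{P^{\BC}_\lambda(1,\dots,1;1,t,a)}.
\]
The denominator equals $(-1)^{|\lambda|}\prod_{j=1}^{\lambda_1}h_{\lambda'_j}(w_0,\dots,w_{n-\lambda'_j})$.
\item If $1<z<1/a$ and $1/z<x_k<z$ for all $k$, then $\PP_z$ is the transition matrix of an irreducible Markov chain with stationary distribution
\[
\pi_x(\mu)=\frac{F^{\BC}_\mu(x;1,t,a)}{P^{\BC}_\lambda(x;1,t,a)}.
\]
\item For fixed $x$ the matrices $\PP_z$ commute with one another. For $x=(1,\dots,1)$ they also commute with $\cL$.
\end{enumerate}
\end{thm}

\begin{example}
For $\lambda=(1,0)$ we have
\[
F^{\BC}_{10}=(x_1-a)\Big(1-\frac1{atx_1}\Big),\qquad
F^{\BC}_{01}=x_2+\frac1{x_2}+\frac{t-1}{tx_1}-at-\frac1a.
\]
At $x_1=x_2=1$ their ratio is $F^{\BC}_{01}/F^{\BC}_{10}=t+\frac{a(1-t)^2}{(1-a)(1-at)}$. This is the total rate of the transition $10\to01$, and the reverse transition has rate $1$.
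\end{example}

Passing to the limit in \eqref{eq:sumlimit} places the chain of \cite{BW2} in a commuting family.

\begin{cor}\label{cor:push}
Let $q=1$, $0<t<1$ and $c<z<\min_kx_k$. Put $d^*_j=\prod_{k<j}(x_k-tz)\prod_{k>j}(x_k-z)$ and
\[
\PP^*_z=\sum_{j=1}^n\frac{d^*_j}{d^*_1+\dots+d^*_n}\;\sigma_j\cdots\sigma_{n-1}\Omega\;\frac{z-c}{z-cY}\;R_1\Big(\frac z{x_1}\Big)\cdots R_{j-1}\Big(\frac z{x_{j-1}}\Big).
\]
These are commuting stochastic matrices, and they fix $\bF^*(x;1,t)$. If $\lambda_n=0$, their limit as $z\downarrow c$ is the transition matrix of the interpolation $t$-Push TASEP.
\end{cor}

\subsection{A condensation transition}
When all the $x_i$ are equal and negative, the $F^*_\mu$ themselves describe a simple shuffle. Fix $0<p,t<1$. With probability $1-p$, move the first card to the end. With probability $p$, apply $\sigma_1\cdots\sigma_{n-1}$, which is one pass of a noisy bubble sort.

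\begin{thm}\label{thm:shuffle}
This shuffle has stationary distribution $F^*_\mu(x;1,t)/P^*_\lambda(x;1,t)$, where $x_1=\dots=x_n=-c(1-p)/p$.

Let $\lambda=(n,\dots,2,1)$ and let $\mu$ have this distribution. As $n\to\infty$, the measure $\frac1n\sum_i\delta_{(i/n,\,\mu_i/n)}$ converges weakly in probability to the law of $(X,V)$. Here $V$ is uniform on $[0,1]$. If $V\le p$ then $X=1-V/p$, and if $V>p$ then $X$ is uniform on $[0,1]$ and independent of $V$.
\end{thm}

So on the macroscopic scale the lowest $pn$ cards are sorted and the others are uniformly spread, for every value of $t$.

\subsection{Strategy of proof}
We construct $\bF^{\BC}$ by a version of the Knop--Sahi recursion which uses only Hecke operators and multiplication by linear factors. Both reflection equations are then proved by induction on the degree. At $q=1$, the equations say that $\bF^{\BC}$ is fixed by certain products $S_1,\dots,S_n$ of the matrices $R_i$ and $B$. We show that $\PP_z$ commutes with each $S_j$. The joint spectrum of the $S_j$ is simple, which gives the commutativity, and $S_n$ is an irreducible stochastic matrix, which gives the stationary distribution. The interpolation ASEP is the derivative of $\PP_z$ at $z=1$.

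\subsection{On earlier work}
The matrix $B(z)$ is the solution of the reflection equation that Isaev and Ogievetsky \cite{IO} found in the affine Hecke algebra. They also built the associated commuting elements and Hamiltonian, following Sklyanin \cite{Sk}; our $\PP_z$ and $\cL$ are versions of these. What we add is their realization as Markov chains, the identification of the chain of \cite{BW2} among them, and the stationary vector.

Deducing stationarity from the matrices $S_j$ is an idea of Di Francesco and Zinn-Justin \cite{DZ}. Equation \eqref{eq:cycstar} is closely related to Knop's inhomogeneous Cherednik operators \cite{Kn}, and we prove it by his vanishing argument. The integrability of the ordinary $t$-Push TASEP is studied in \cite{ANP,AK}. The ASEP with the usual open boundaries leads to Koornwinder polynomials \cite{CGGW}. Disveld, Koornwinder and Stokman \cite{DKS} defined nonsymmetric versions of $P^{\BC}_\lambda$ indexed by $\mathbb Z^n$; our construction does not use theirs. The mechanism behind Theorem \ref{thm:shuffle} is the condensation described by Evans \cite{Ev}.

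\medskip
The paper is organized as follows. Section \ref{sec:hecke} recalls the Hecke operators. Sections \ref{sec:qkz} and \ref{sec:bc} prove Theorems \ref{thm:qkz} and \ref{thm:bc}. Section \ref{sec:proof} proves the main theorem and Corollary \ref{cor:push}. Section \ref{sec:density} gives a density formula and proves Theorem \ref{thm:shuffle}. Three identities in rank two are checked in Appendix \ref{app}.

\section{Hecke operators}\label{sec:hecke}

\subsection{Nonsymmetric Macdonald polynomials}
The facts in this subsection are standard; see \cite{Ch,Kn,HHL}. The operators
\[
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i)
\]
act on Laurent polynomials and preserve degree. They satisfy the braid relations and $(T_i-t)(T_i+1)=0$. Let $H$ be the algebra that they generate, and put
\[
\Gamma=T_1\cdots T_{n-1},\qquad \Gamma'=t^{n-1}T_1^{-1}\cdots T_{n-1}^{-1},\qquad U_i(Z)=(1-Z)T_i+1-t.
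\]
We have
\begin{gather}
T_ix_iT_i=tx_{i+1},\qquad x_1\Gamma x_n^{-1}=\Gamma',\qquad \Gamma T_i=T_{i+1}\Gamma\quad(i\le n-2),\label{eq:rel}\\
U_i(1/Z)U_i(Z)=(1-tZ)(1-t/Z),\label{eq:unit}\\
U_i(Z)U_{i+1}(ZZ')U_i(Z')=U_{i+1}(Z')U_i(ZZ')U_{i+1}(Z).\label{eq:ybe}
\end{gather}
Let $(\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1})$. The Cherednik operators are $\cY_1=\Gamma'\omega$ and $\cY_{i+1}=t^{-1}T_i\cY_iT_i$, so that $\cY_n=\omega\Gamma$. They satisfy $\cY_iE_\mu=\hat\mu_iE_\mu$, and their joint eigenspaces in the Laurent polynomials have dimension one.

Put $\Phi\mu=(\mu_n+1,\mu_1,\dots,\mu_{n-1})$, so that $\widehat{\Phi\mu}=(q\hat\mu_n,\hat\mu_1,\dots,\hat\mu_{n-1})$. If $\mu_i\ne\mu_{i+1}$ then $\widehat{s_i\mu}=s_i\hat\mu$, and otherwise $\hat\mu_{i+1}=t\hat\mu_i$. We use the normalization $G_\mu=E_\mu/E_\mu(1,t,\dots,t^{n-1})$. In it, the Knop--Sahi recursion reads $G_0=1$ and
\begin{align}
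U_i(Z)G_\mu&=(1-tZ)\,G_{s_i\mu},\qquad Z=\hat\mu_i/\hat\mu_{i+1},\label{eq:Gs}\\
G_{\Phi\mu}&=t^{1-n}x_1\Gamma G_\mu.\label{eq:GPhi}
\end{align}
The $E_\mu$ are unitriangular in the monomials. By the formula of \cite{HHL}, their coefficients are finite and nonnegative for $0<q\le1$ and $0<t<1$. So the $G_\mu$ remain a basis of the polynomials in this range.

\begin{lem}\label{lem:key}
Let $\chi$ be a linear map from polynomials to Laurent polynomials that commutes with $H$, and let $b$ be a scalar. Then
\[
x_1\chi(\Gamma G_\mu)-b\,\chi(\cY_1\Gamma G_\mu)=x_1\Gamma\,(1-b\hat\mu_n/x_n)\,\chi(G_\mu).
\]
\end{lem}

\begin{proof}
We have $\cY_1\Gamma G_\mu=\Gamma'\cY_nG_\mu=\hat\mu_n\Gamma'G_\mu$. Now use $\Gamma'=x_1\Gamma x_n^{-1}$.
\end{proof}

\subsection{ASEP polynomials}
Let $V_\lambda$ be the span of the $E_\mu$ with $\mu\in S_n(\lambda)$. The $F_\mu$ form the basis of $V_\lambda$ with $[x^\nu]F_\mu=\delta_{\mu\nu}$ for $\nu\in S_n(\lambda)$. They sum to $P_\lambda$, and they satisfy
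\begin{equation}\label{eq:matrices}
T_i\bF=\bF\,(t+L_i),\qquad \omega\bF=\bF\,\Omega;
\end{equation}
see \cite{CGW,CMW}. These relations are equivalent to \eqref{eq:exch} and \eqref{eq:cyc}. By unitriangularity, the change of basis between the $F_\mu$ and the $G_\mu$ is regular and invertible for $0<q\le1$, $0<t<1$.

In the basis $(F_\mu)$, the matrix of $tT_i^{-1}=T_i+1-t$ is $\sigma_i$, and the matrix of $\cY_1$ is $Y$. We will use the following standard consequences. The matrix $Y$ commutes with $L_i$ for $i\ge2$. The $R_i$ satisfy the Yang--Baxter equation \eqref{eq:ybe}. Finally,
\[
R_i(0)=\sigma_i,\qquad R_i(\infty)=\sigma_i^{-1},\qquad K(0)=Y,\qquad K(\infty)=1.
\]

\begin{lem}[cf.\ \cite{KT}]\label{lem:unique}
Every vector $\mathbf f$ of Laurent polynomials that satisfies \eqref{eq:exch} and \eqref{eq:cyc} is a scalar multiple of $\bF$.
\end{lem}

\begin{proof}
The linear map $F_\mu\mapsto f_\mu$ commutes with $H$ and $\omega$, hence with the $\cY_i$. So it sends $G_\lambda$ to a multiple of itself. By \eqref{eq:Gs}, $G_\lambda$ generates $V_\lambda$ over $H$.
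\end{proof}

\section{The qKZ equations for interpolation ASEP polynomials}\label{sec:qkz}

We use three known facts. The map $\psi^*$ commutes with $H$ \cite[Proposition 2.10]{BW1}. We have $E^*_\mu(c\hat\nu)=0$ for $|\nu|\le|\mu|$ and $\nu\ne\mu$. Lastly, $E^*_{\Phi\mu}$ is a scalar multiple of $(x_1-c)\,\omega^{-1}E^*_\mu$ \cite{Kn,Sa}.

\begin{proof}[Proof of Theorem \ref{thm:qkz}]
Since $\psi^*$ commutes with $H$, the vector $\bF^*$ satisfies \eqref{eq:exch}. By \eqref{eq:matrices}, equation \eqref{eq:cycstar} says that
\begin{equation}\label{eq:opform}
x_1\psi^*(f)-c\,\psi^*(\cY_1f)=(x_1-c)\,\omega^{-1}\psi^*(\omega f)
\end{equation}
for $f\in V_\lambda$. It suffices to take $f=E_\mu$. Put $d=|\mu|$.

The two sides have the same top component, so their difference has degree at most $d$. We show that both sides vanish at $c\hat\nu$ whenever $|\nu|\le d$. The left side is $(x_1-c\hat\mu_1)E^*_\mu$, which does. For the right side, if $\nu_1=0$ then $x_1=c$. Otherwise $\nu=\Phi\eta$ with $|\eta|<d$, and the second factor equals $\psi^*(\omega f)(c\hat\eta)=0$. This proves \eqref{eq:opform}.

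Now let $\mathbf f$ be any nonzero solution. Its top component satisfies \eqref{eq:exch} and \eqref{eq:cyc}, so it equals $k\bF$ for some $k\ne0$ by Lemma \ref{lem:unique}. In particular every nonzero solution has degree $|\lambda|$. The solution $\mathbf f-k\bF^*$ has smaller degree, so it is zero.
\end{proof}

\begin{cor}\label{cor:recstar}
We have $\psi^*(G_{\Phi\mu})=t^{1-n}x_1\Gamma\,(1-c\hat\mu_n/x_n)\,\psi^*(G_\mu)$.
\end{cor}

\begin{proof}
Apply \eqref{eq:opform} to $f=\Gamma G_\mu$, for which $\omega f=\hat\mu_nG_\mu$. By Lemma \ref{lem:key}, the right side of the corollary is a multiple of $(x_1-c)\omega^{-1}E^*_\mu$, hence of $E^*_{\Phi\mu}$. Its top component is $G_{\Phi\mu}$ by \eqref{eq:GPhi}.
\end{proof}

\section{Interpolation polynomials of type $BC$}\label{sec:bc}

\subsection{The recursion}
We modify one factor in Corollary \ref{cor:recstar}, and define
\[
A(y)=t^{1-n}\,(x_1-1/y)\;\Gamma\;(1-y/x_n).
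\]

\begin{lem}\label{lem:A}
We have $A(y)T_i=T_{i+1}A(y)$ for $i\le n-2$, and
\[
U_1(y/y')\,A(y)A(y')=A(y')A(y)\,U_{n-1}(y/y').
\]
\end{lem}

\begin{proof}
The first relation follows from \eqref{eq:rel}. For the second, put $\alpha=1/y$, $\beta=1/y'$ and $C=(T_2\cdots T_{n-1})(T_1\cdots T_{n-2})$. Up to the scalar $t^{2-2n}yy'$, the product $A(y)A(y')$ equals
\[
\big[(x_1-\alpha)T_1(x_1-\beta)\big]\;C\;\big[(x_n^{-1}-\alpha)T_{n-1}(x_n^{-1}-\beta)\big].
\]
By \eqref{eq:rel} we have $T_1C=CT_{n-1}$. Moreover $x_1T_1x_1=tx_1x_2T_1^{-1}$ commutes with $T_1$, and similarly $x_n^{-1}T_{n-1}x_n^{-1}$ commutes with $T_{n-1}$. By Lemma \ref{lem:rank2}, we may move $U(\beta/\alpha)$ through each bracket at the cost of exchanging $\alpha$ and $\beta$.
\end{proof}

\begin{prop}\label{prop:rec}
There are unique Laurent polynomials $G^{\BC}_\mu$, for $\mu\in\NN^n$, such that $G^{\BC}_0=1$ and
\begin{align}
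U_i(Z)\,G^{\BC}_\mu&=(1-tZ)\,G^{\BC}_{s_i\mu},\qquad Z=\hat\mu_i/\hat\mu_{i+1},\label{eq:Bs}\\
G^{\BC}_{\Phi\mu}&=A(a\hat\mu_n)\,G^{\BC}_\mu.\label{eq:BPhi}
\end{align}
The top component of $G^{\BC}_\mu$ is $G_\mu$, and its coefficients have no poles for $0<q\le1$, $0<t<1$, $a\ne0$.
\end{prop}

\begin{proof}
Suppose that the polynomials of size less than $d$ have been constructed. Let $|\nu|=d$, and let $j$ be the position of the first nonzero part of $\nu$. If $j=1$, define $G^{\BC}_\nu$ by \eqref{eq:BPhi}. If $j\ge2$, define it by \eqref{eq:Bs} with $i=j-1$ and $\mu=s_{j-1}\nu$. In that step $Z=q^kt^r$ with $k,r\ge1$, which gives the claim about poles. The claim about top components follows from \eqref{eq:Gs} and \eqref{eq:GPhi}.

It remains to check \eqref{eq:Bs} for $\nu$ and each $i$. We use induction on $j$.
\begin{itemize}
\item If $i=j-1$, or if $i=j$ and $\nu_{j+1}=0$, it holds by the definition and \eqref{eq:unit}.
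\item Let $j=1$. For $i\ge2$ use the first relation of Lemma \ref{lem:A}. For $i=1$ and $\nu_2>0$, write $\nu=\Phi^2\mu$ and use the second.
\item Let $j\ge2$, with $i>j$ or $i<j-2$. Then $U_i$ commutes with $U_{j-1}$, and we reduce to $s_{j-1}\nu$.
\item Let $i=j-2$. The parts of $\nu$ in positions $j-2,j-1,j$ are $(0,0,k)$, and $G^{\BC}_\nu$ is obtained from the composition with parts $(k,0,0)$ by applying $U_{j-1}U_{j-2}$. By \eqref{eq:ybe}, the relation reduces to \eqref{eq:Bs} for $(k,0,0)$ with index $j-1$.
\item Let $i=j\ge2$ and $\nu_{j+1}>0$. The parts in positions $j-1,j,j+1$ are $(0,k,l)$, and $G^{\BC}_\nu$ is obtained from $(k,l,0)$ by applying $U_{j-1}U_j$. By \eqref{eq:ybe}, the relation reduces to \eqref{eq:Bs} for $(k,l,0)$ with index $j-1$.\qedhere
\end{itemize}
\end{proof}

Define a linear map $\psi$ by $\psi(G_\mu)=G^{\BC}_\mu$, and set
\[
F^{\BC}_\mu=\psi(F_\mu).
\]
Comparing \eqref{eq:Gs} with \eqref{eq:Bs} shows that $\psi$ commutes with $H$. Hence $\bF^{\BC}$ satisfies \eqref{eq:exch}.

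\subsection{The two reflections}

\begin{prop}\label{prop:right}
Every element of the image of $\psi$ is invariant under $x_n\mapsto1/x_n$.
\end{prop}

\begin{proof}
Call a Laurent polynomial \emph{even} if it has this invariance. Let $\cR$ be the space of those $f$ for which $hf$ is even for all $h\in H$. It contains $1$ and is stable under $H$, so it suffices to show that $A(y)\cR\subset\cR$. By \eqref{eq:rel}, $t^{n-1}A(y)$ differs by an element of $H$ from
\[
N=x_1\Gamma+\Gamma x_n^{-1}=x_1\Gamma+x_1^{-1}\Gamma'.
\]
The operators $T_1,\dots,T_{n-2}$ preserve evenness. As a left module over the algebra they generate, $H$ is generated by the elements $D_j=T_{n-1}^{-1}\cdots T_j^{-1}$ for $1\le j\le n$, where $D_n=1$. So we need $D_jNf$ to be even for $f\in\cR$.

If $j\ge2$, then $D_j$ commutes with $x_1$. Thus $D_jNf\in x_1\cR+x_1^{-1}\cR$, and it is even.

If $j=1$, then $D_1N=\Gamma^{-1}x_1\Gamma+x_n^{-1}$. Applying the relation $T_k^{-1}x_kT_k=x_{k+1}+(t^{-1}-1)x_kT_k$ for $k=1,\dots,n-1$ gives $\Gamma^{-1}x_1\Gamma=x_n+\sum_{i<n}x_ih_i$ with $h_i\in H$. Therefore $D_1Nf=\br{x_n}f+\sum_{i<n}x_ih_if$ is even.
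\end{proof}

Let $\iota$ be the substitution $x_1\mapsto q/x_1$. For a polynomial $f$ put
\[
D(f)=\frac{x_1\psi(f)-a\,\psi(\cY_1f)}{x_1-a}.
\]
Then $D(F_\mu)$ is the entry of $\bF^{\BC}(x)K(x_1)$ indexed by $\mu$. With $y=a\hat\mu_n$, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:viaD}
G^{\BC}_{\Phi\mu}=t^{1-n}\Big(1-\frac1{yx_1}\Big)(x_1-a)\,D(\Gamma G_\mu).
\end{equation}

\begin{prop}\label{prop:left}
For every polynomial $f$, the function $D(f)$ is an $\iota$-invariant Laurent polynomial.
\end{prop}

\begin{proof}
The only possible pole of $D(f)$ is $x_1=a$, and $\iota$ moves this divisor. So it suffices to prove invariance. We do this for
\[
D(G_\nu)=\frac{x_1-a\hat\nu_1}{x_1-a}\,G^{\BC}_\nu
\]
by induction on $|\nu|$. The case $\nu=0$ is clear. If $\nu=\Phi\mu$, then \eqref{eq:viaD} gives
\[
D(G_\nu)=t^{1-n}\,(x_1+q/x_1-qy-1/y)\,D(\Gamma G_\mu),
\]
which is invariant.

Now let $\nu_1=0$ and $\nu\ne0$, so that $D(G_\nu)=G^{\BC}_\nu$. The operators $T_2,\dots,T_{n-1}$ commute with $\iota$, so by \eqref{eq:Bs} we may assume that $\nu_2>0$. Then $s_1\nu=\Phi\mu$ with $\mu_1=0$. Put
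\[
y=a\hat\mu_n,\qquad Z=qy/a,\qquad g=T_2\cdots T_{n-1}(1-y/x_n)\,G^{\BC}_\mu .
\]
By induction $G^{\BC}_\mu$ is invariant, and hence so is $g$. By \eqref{eq:Bs} and \eqref{eq:BPhi}, $G^{\BC}_\nu$ is a scalar multiple of
\[
U_1(Z)(x_1-1/y)T_1g=t(1-Z)(x_2-1/y)\,g+(1-t)(x_1-q/a)\,T_1g.
\]
Here we used $T_1x_1T_1=tx_2$ and $T_1^2=(t-1)T_1+t$. The first term is invariant. By Lemma \ref{lem:key} we have $x_1T_1g=(x_1-a)D(\Gamma G_\mu)$. So the second term equals $(1-t)(x_1+q/x_1-a-q/a)\,D(\Gamma G_\mu)$, and it is invariant too.
\end{proof}

\begin{prop}\label{prop:vanish}
If $f$ is homogeneous of degree $d$, then $\psi(f)(a\hat\nu)=0$ for $|\nu|<d$.
\end{prop}

\begin{proof}
We use induction on $d$. The Laurent polynomials that vanish at these points form an $H$-stable space. Indeed, $(T_ig)(x)$ is a combination of $g(x)$ and $g(s_ix)$, and the second coefficient is zero when $x_{i+1}=tx_i$. So it suffices to treat $f=G_{\Phi\mu}$ with $|\mu|=d-1$.

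If $\nu_1=0$, the factor $x_1-a$ in \eqref{eq:viaD} vanishes at $a\hat\nu$. Otherwise $\nu=\Phi\eta$ with $|\eta|<d-1$. Let $\mathcal V$ be the image under $\psi$ of the homogeneous polynomials of degree $d-1$. By induction $\mathcal V$ vanishes at $a\hat\eta$. By Proposition \ref{prop:right} it still vanishes after we invert the last coordinate. Since $\mathcal V$ is $H$-stable and
\[
s_i=1+\frac{x_i-x_{i+1}}{tx_i-x_{i+1}}(T_i-t),
\]
we may then move this coordinate to the front; no denominator vanishes because $a$ is generic. Thus $\mathcal V$ vanishes at
\[
\big(1/(a\hat\eta_n),\,a\hat\eta_1,\dots,a\hat\eta_{n-1}\big)=\iota(a\hat\nu).
\]
So $D(\Gamma G_\mu)$ vanishes at this point, and by Proposition \ref{prop:left} it vanishes at $a\hat\nu$. Now apply \eqref{eq:viaD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
Propositions \ref{prop:right} and \ref{prop:left} give \eqref{eq:right} and \eqref{eq:left}. Proposition \ref{prop:rec} gives the top components and the absence of poles.

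The sum of the $F^{\BC}_\mu$ is $\psi(P_\lambda)$. It is symmetric because $\psi$ commutes with $H$, so it is $W$-invariant by Proposition \ref{prop:right}. By Proposition \ref{prop:vanish} and Theorem \ref{thm:ok}, it equals $P^{\BC}_\lambda$.

Replace $(x,a)$ by $(\rho x,\rho c)$. The operators $T_i$ do not change, and $\rho^{-1}A(a\hat\mu_n)$ becomes
\[
t^{1-n}\Big(x_1-\frac{\rho^{-2}}{c\hat\mu_n}\Big)\,\Gamma\,\Big(1-\frac{c\hat\mu_n}{x_n}\Big).
\]
So $\rho^{-|\mu|}G^{\BC}_\mu(\rho x;q,t,\rho c)$ is a polynomial in $\rho^{-2}$, and by Corollary \ref{cor:recstar} its constant term is $\psi^*(G_\mu)$. This proves the limit in \eqref{eq:sumlimit}.

Finally let $\mathbf f$ be any nonzero solution. Inverting $x_n$, moving it to the front and applying \eqref{eq:left} gives
\[
\mathbf f(qx_n,x_1,\dots,x_{n-1})K(qx_n)=\mathbf f(x)\,R_{n-1}(x_{n-1}x_n)\cdots R_1(x_1x_n)\,K(1/x_n).
\]
Scale $x$ to infinity. Since $\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}Y=\Omega$, the top component of $\mathbf f$ satisfies \eqref{eq:cyc}. Uniqueness follows as in the proof of Theorem \ref{thm:qkz}.
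\end{proof}

\subsection{Factorization at $q=1$}
For $S\subset\{1,\dots,n\}$ let $r_i(S)=\#\{j<i:j\notin S\}$.

\begin{prop}\label{prop:factor}
We have $P^{\BC}_\lambda(x;1,t,a)=\prod_{j=1}^{\lambda_1}e^{\BC}_{\lambda'_j}(x)$, where
\[
e^{\BC}_k(x)=\sum_{|S|=k}\ \prod_{i\in S}\big(\br{x_i}-\br{at^{r_i(S)}}\big).
\]
\end{prop}

\begin{proof}
The polynomial $e^{\BC}_k$ is $W$-invariant, as one sees by pairing $S$ with $s_iS$, and its top component is $e_k=P_{(1^k)}$. If $|\kappa|<k$, then $a\hat\kappa$ has a rearrangement that begins with $a,at,\dots,at^{n-k}$. At that point the factor indexed by the least element of $S$ vanishes. Hence $e^{\BC}_k=P^{\BC}_{(1^k)}=\psi(e_k)$.

Now let $q=1$, and let $g$ be a symmetric polynomial. Multiplication by $g$ commutes with $H$ and $\omega$. So $gG_\mu$ is a combination of those $G_\nu$ with $\hat\nu_n=\hat\mu_n$, and therefore
\[
\psi(gG_{\Phi\mu})=\psi(t^{1-n}x_1\Gamma\,gG_\mu)=A(a\hat\mu_n)\,\psi(gG_\mu).
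\]
Thus $\psi(gG_\mu)$ obeys the recursion that defines $G^{\BC}_\mu$, with initial value $\psi(g)$. Since $\psi(g)$ is symmetric, we get $\psi(gG_\mu)=\psi(g)\psi(G_\mu)$. The proposition now follows from $P_\lambda(x;1,t)=\prod_je_{\lambda'_j}$ \cite[VI.4]{Ma}.
\end{proof}

Suppose that $0<t,a<1$ and $a<x_i<1/a$ for all $i$. Then every factor $\br{x_i}-\br{at^r}$ is negative, so $P^{\BC}_\lambda(x;1,t,a)\ne0$. Since $2-\br{at^r}=-w_r$, we also have
\begin{equation}\label{eq:hk}
e^{\BC}_k(1,\dots,1)=(-1)^kh_k(w_0,\dots,w_{n-k}).
\end{equation}

\section{The proof of the main theorem}\label{sec:proof}

In this section $q=1$ and $0<t<1$. Equation \eqref{eq:left} becomes
\begin{equation}\label{eq:left1}
\bF^{\BC}(1/x_1,x_2,\dots,x_n)=\bF^{\BC}(x)\,B(x_1).
\end{equation}
The matrices $R_i(u)$, $B(z)$ and $\PP_z$ are rational in all parameters, and their rows sum to $1$.

\subsection{Symmetries of $\PP_z$}

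\begin{prop}\label{prop:inter}
The matrix $\PP_z(x)$ is invariant under $x_n\mapsto1/x_n$, and
\begin{align*}
\PP_z(x)\,R_i(x_i/x_{i+1})&=R_i(x_i/x_{i+1})\,\PP_z(s_ix),\\
\PP_z(x)\,B(x_1)&=B(x_1)\,\PP_z(1/x_1,x_2,\dots,x_n).
\end{align*}
\end{prop}

\begin{proof}
Each $d_j$ is invariant under all inversions. The sum $\sum_jd_j$ is symmetric, because $d_i+d_{i+1}$ and the other $d_j$ are invariant under $s_i$. So we may work with $\sum_jd_jQ_j$. No $Q_j$ involves $x_n$, which proves the first claim.

For the second, put $u_k=x_k/z$, $v_k=1/(x_kz)$ and $w=x_i/x_{i+1}$. Then $u_i=wu_{i+1}$ and $v_{i+1}=wv_i$. There are three kinds of terms.
\begin{itemize}
\item If $j<i$, then $Q_j$ commutes with $R_i$ and does not involve $x_i$ or $x_{i+1}$.
\item If $j\ge i+2$, then up to outer factors that commute with $R_i$, the matrix $Q_j$ is
\[
R_{i+1}(u_{i+1})R_i(u_i)\,Q_i\,R_i(v_i)R_{i+1}(v_{i+1}).
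\]
By the Yang--Baxter equation, $R_i(w)$ passes through the last two factors and becomes $R_{i+1}(w)$. This commutes with $Q_i$. It then passes through the first two factors and becomes $R_i(w)$ again. In the process $x_i$ and $x_{i+1}$ are exchanged.
\item Put $\check R(u)=(1-tu)R_i(u)$. We have $\br z-\br{x_k}=z(1-u_k)(1-v_k)$ and $\br{z/t}-\br{x_k}=(z/t)(1-tu_k)(1-tv_k)$. So up to a scalar that does not involve $x_i$ or $x_{i+1}$, the sum $d_iQ_i+d_{i+1}Q_{i+1}$ equals
\[
t(1-u_{i+1})(1-v_{i+1})\,Q_i+\check R(u_i)\,Q_i\,\check R(v_i).
\]
Lemma \ref{lem:two} gives the required relation for this sum.
\end{itemize}

For the third claim, $B(x_1)$ commutes with $Q_1=B(z)$ and with $R_k$ for $k\ge2$. The relation for $Q_2$, and hence for every $Q_j$ with $j\ge2$, is the reflection equation of Lemma \ref{lem:refl}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $j$. Move $x_j$ to the first position and invert it. Then move it to the last position, invert it again, and move it back to position $j$. Let $x'$ be $x$ with $x_j$ omitted. The product of the matrices met along this closed path is
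\begin{multline*}
S_j=R_{j-1}\Big(\frac{x_{j-1}}{x_j}\Big)\cdots R_1\Big(\frac{x_1}{x_j}\Big)\;B(x_j)\;R_1\Big(\frac1{x_jx'_1}\Big)\cdots R_{n-1}\Big(\frac1{x_jx'_{n-1}}\Big)\\
\times R_{n-1}\Big(\frac{x_n}{x_j}\Big)\cdots R_j\Big(\frac{x_{j+1}}{x_j}\Big).
\end{multline*}
By \eqref{eq:exch}, \eqref{eq:right}, \eqref{eq:left1} and Proposition \ref{prop:inter},
\begin{equation}\label{eq:S}
\bF^{\BC}(x)\,S_j=\bF^{\BC}(x),\qquad \PP_zS_j=S_j\PP_z.
\end{equation}

\emph{Commutativity.} Put $x_k=\rho^k$ and let $\rho\to\infty$. Then
\[
S_j\longrightarrow\sigma_{j-1}\cdots\sigma_1\,Y^{-1}\,\sigma_1\cdots\sigma_{j-1},
\]
which is the matrix of $t^{j-1}\cY_j^{-1}$. These limits are diagonal in the basis $(G_\mu)$. Their joint spectrum is simple, because $\ell(\mu)$ determines $\mu\in S_n(\lambda)$. Hence some linear combination of the $S_j$ has distinct eigenvalues for generic $x$, and the centralizer of such a matrix is commutative. By \eqref{eq:S} we get $\PP_z\PP_{z'}=\PP_{z'}\PP_z$. This is an identity of rational functions, so it holds wherever both sides are defined.

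\emph{Stationarity.} Assume the hypotheses of part (2). All $d_j$ are positive. By \eqref{eq:B}, every factor of every $Q_j$ is stochastic with positive diagonal. The product $Q_n$ contains, for each $i$, a factor $R_i(u)$ with $0<u<1$, which allows the exchange at sites $i,i+1$ in both directions. Hence $Q_n$ and $\PP_z$ are irreducible stochastic matrices.

The matrix $S_n$ is $Q_n$ at $z=x_n$. So $S_n$ is irreducible and stochastic on the open set where $1<x_n<1/a$ and $1/x_n<x_k<x_n$ for $k<n$. On this set its fixed row vectors form a line. The line is spanned by $\bF^{\BC}(x)$, whose entries have nonzero sum by Proposition \ref{prop:factor}. By \eqref{eq:S}, $\bF^{\BC}\PP_z$ lies on the same line, and it has the same sum. Therefore
\begin{equation}\label{eq:stat}
\bF^{\BC}(x)\,\PP_z=\bF^{\BC}(x).
\end{equation}
This too is an identity of rational functions. Together with \eqref{eq:sumlimit}, it proves part (2).

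\emph{The interpolation ASEP.} Let $x=(1,\dots,1)$ and $z=e^\epsilon$. Since $\br z-2=O(\epsilon^2)$, we have $\PP_z=Q_n+O(\epsilon^2)$. Moreover
\[
R_i(e^{-\epsilon})=1+\frac{\epsilon}{1-t}L_i+O(\epsilon^2),\qquad
B(e^\epsilon)=1+2\epsilon\sum_{k\ge1}a^k(Y^k-1)+O(\epsilon^2).
\]
Hence $\PP_z=1+\frac{2\epsilon}{1-t}\cL+O(\epsilon^2)$. Differentiating at $\epsilon=0$ shows that $\cL$ commutes with every $\PP_{z'}$, and that $\bF^{\BC}(1,\dots,1)\,\cL=0$. The exchanges alone make the chain irreducible. The value of the partition function is given by Proposition \ref{prop:factor} and \eqref{eq:hk}. This proves parts (1) and (3). \qed

\subsection{The interpolation $t$-Push TASEP}

\begin{proof}[Proof of Corollary \ref{cor:push}]
In $\PP_z$, replace $(x,a,z)$ by $(\rho x,\rho c,1/(\rho z))$ and let $\rho\to\infty$. Then $(-\rho)^{1-n}d_j\to d^*_j$. The factors of $Q_j$ to the left of $B$ tend to $\sigma_{j-1}^{-1}\cdots\sigma_1^{-1}$, and those to its right become $R_k(z/x_k)$. The factor $B$ tends to $Y(z-c)/(z-cY)$. Since $\sigma_{j-1}^{-1}\cdots\sigma_1^{-1}Y=\sigma_j\cdots\sigma_{n-1}\Omega$, the limit is $\PP^*_z$. So these matrices commute, and they fix $\bF^*$ by \eqref{eq:stat} and \eqref{eq:sumlimit}. They are stochastic because
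\[
\frac{z-c}{z-cY}=\Big(1-\frac cz\Big)\sum_{k\ge0}\Big(\frac cz\Big)^kY^k.
\]

Now let $z\downarrow c$, and compare with the three steps that define the chain in \cite[Section 1.2]{BW2}. The weights $d^*_j/\sum_kd^*_k$ become the probabilities $P_j$ of Step 0.

The matrix $Y$ is diagonalizable with eigenvalues in $\{1,t,\dots,t^{n-1}\}$, so the series above tends to $Y^\infty=\lim_kY^k$. The product $\sigma_j\cdots\sigma_{n-1}\Omega\,Y^\infty$ lifts the particle at site $j$ and runs the $t$-Push rule around the ring until the active label is $0$. This is Step 1, with the resulting vacancy written at the front of the word.

Finally, $R_k(c/x_k)$ lets the active particle skip site $k$ with probability $(x_k-c)/(x_k-tc)$ if that site holds a larger label, and with $t$ times this probability if it holds a smaller one. Otherwise the two particles exchange roles. These are the probabilities $1-\mathfrak p_k$ and $1-\mathfrak q_k$ of Step 2.
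\end{proof}

\section{Density formulas and condensation}\label{sec:density}

Exchanges, laps and the shuffle all commute with weakly order-preserving changes of the labels, since it does not matter which of two equal labels moves on. We may therefore recolor the labels above a threshold as $1$ and the rest as $0$. This gives the same chain with content $(1^M,0^m)$, where $M+m=n$.

\subsection{The density at the boundary}

\begin{prop}
Suppose that exactly $M\ge1$ parts of $\lambda$ are at least $i$, and let $m=n-M$. In the stationary interpolation ASEP, site $1$ holds a label that is at least $i$ with probability
\[
\frac{(1-a)(1-at^m)}{at^m}\cdot\frac{h_{M-1}(w_0,\dots,w_m)}{h_M(w_0,\dots,w_m)}.
\]
\end{prop}

\begin{proof}
We may take $\lambda=(1^M,0^m)$. Put $\phi(x)=(x-a)(1-1/(at^mx))$. The polynomial $F^{\BC}_\lambda$ is a multiple of $G^{\BC}_\lambda$. It is symmetric in $x_1,\dots,x_M$, and it is divisible by $\phi(x_1)$ by \eqref{eq:viaD}. By the recursion its terms have degrees between $-M$ and $M$, and its top component is $x_1\cdots x_M$. Hence $F^{\BC}_\lambda=\phi(x_1)\cdots\phi(x_M)$.

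The $F^{\BC}_\mu$ with $\mu_1=1$ are obtained from $F^{\BC}_\lambda$ by applying $T_2,\dots,T_{n-1}$. So they are $\phi(x_1)$ times the polynomials of content $(1^{M-1},0^m)$ in $x_2,\dots,x_n$, and their sum is $\phi(x_1)\,e^{\BC}_{M-1}(x_2,\dots,x_n)$. Now apply Theorem \ref{thm:main} and \eqref{eq:hk}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shuffle}}
In \eqref{eq:cycstar}, put $q=1$ and $x_i=-c(1-p)/p$ for all $i$. Multiplying on the right by $\Omega^{-1}$ gives
\[
\bF^*=\bF^*\big((1-p)\,\Omega^{-1}+p\,\sigma_1\cdots\sigma_{n-1}\big),
\]
and the matrix on the right is the shuffle. The shuffle can perform the cyclic shift. If $\mu_1>\mu_2$, it can also produce $(\mu_1,\mu_3,\dots,\mu_n,\mu_2)$, which is a cyclic shift of $s_1\mu$. So it can imitate every move of the multispecies TASEP on a ring, and it is irreducible.

Let $\mu\in\{0,1\}^n$ have support $S$. By \cite[Lemma 7.2]{BW1},
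\[
F^*_\mu=\prod_{i\in S}\big(x_i-ct^{r_i(S)}\big)=\Big(-\frac cp\Big)^{|S|}\prod_{i\in S}\phi_{r_i(S)},\qquad \phi_r=1-p+pt^r.
\]
By Proposition \ref{prop:factor} and \eqref{eq:sumlimit}, $P^*_\lambda(x;1,t)$ is a product of sums of such terms, so it is nonzero. This proves the first claim.

For the second, fix $v\in(0,1)$ with $v\ne p$. Let $m=\lfloor vn\rfloor$ and $M=n-m$, and call the $m$ lowest cards \emph{holes}. Let $g_r$ be the number of other cards that have exactly $r$ holes to their left. Then $(g_0,\dots,g_m)$ has weight $\prod_r\phi_r^{g_r}$, subject to $\sum_rg_r=M$. The $k$th hole is at position $k+g_0+\dots+g_{k-1}$.

\emph{The case $v<p$.} Since $\phi_0=1$, the variables $g_1,\dots,g_m$ are independent geometric variables with ratios $\phi_r$, conditioned to have sum at most $M$. Their means tend to $(1-p)/p$ and their variances are bounded. As $v(1-p)/p<1-v$, the conditioning event has probability tending to $1$. So with high probability the $k$th hole is at $n-(m-k)/p+o(n)$, uniformly in $k$. The mass of $[0,s]\times[0,v]$ therefore tends to $\max(0,\,v-p(1-s))$.

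\emph{The case $v>p$.} Put $\theta=(1-v)/(1-p)<1$. We may regard $g_0,\dots,g_m$ as independent geometric variables with ratios $\theta\phi_r\le\theta$, conditioned to have sum $M$. Their means tend to $(1-v)/v$ exponentially fast in $r$, so the sum has mean $M+O(1)$.

By the central limit theorem, $g_1+\dots+g_m$ lies in $[M-\sqrt n,M]$ with probability bounded below. The variable $g_0$ then takes the remaining value with probability at least $(1-\theta)\theta^{\sqrt n}$. So the conditioning event has probability $e^{-O(\sqrt n)}$. By Chernoff's bound, the probability that some partial sum deviates from its mean by $\epsilon n$ is exponentially small in $n$. Hence with high probability the $k$th hole is at $k/v+o(n)$, uniformly in $k$, and the mass of $[0,s]\times[0,v]$ tends to $sv$.

In both cases the limit is $\PP(X\le s,\,V\le v)$. Convergence of the distribution function on a dense set gives the theorem. \qed

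\appendix
\section{Three identities in rank two}\label{app}

\begin{lem}\label{lem:rank2}
Let $(T-t)(T+1)=0$ and $U(Z)=(1-Z)T+1-t$. If $\xi T\xi$ commutes with $T$, then
\[
U(\beta/\alpha)\,(\xi-\alpha)T(\xi-\beta)=(\xi-\beta)T(\xi-\alpha)\,U(\beta/\alpha).
\]
\end{lem}

\begin{proof}
Put $\bar T=T+1-t=tT^{-1}$, so that $\alpha U(\beta/\alpha)=\alpha\bar T-\beta T$. The term $\xi T\xi+\alpha\beta T$ occurs in both products and commutes with $T$. It remains to compare
\[
(\alpha\bar T-\beta T)(\alpha T\xi+\beta\xi T)\quad\text{and}\quad(\beta T\xi+\alpha\xi T)(\alpha\bar T-\beta T).
\]
Both equal $\alpha^2t\xi-\beta^2T\xi T+\alpha\beta\big(T\xi T+(1-t)(T\xi+\xi T)-t\xi\big)$.
\end{proof}

In the next two lemmas $\check R(u)=(1-tu)R_i(u)=(1-u)\sigma_i+(1-t)u$.

\begin{lem}\label{lem:two}
Let $u=wu'$ and $v'=wv$, and let $Q$ be any matrix. Then
\begin{multline*}
\big[t(1-u')(1-v')Q+\check R(u)Q\check R(v)\big]\check R(w)\\
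=\check R(w)\big[t(1-u)(1-v)Q+\check R(u')Q\check R(v')\big].
\end{multline*}
\end{lem}

\begin{proof}
On the two eigenspaces of $\sigma_i$, the matrix $\check R(u)$ acts by $1-tu$ and by $u-t$. Split $Q$ into four blocks accordingly; on each block the identity is between scalars. Note that $uv=u'v'$.

On each diagonal block the two brackets are equal. On one off-diagonal block both sides equal $(1-tw)(w-t)(v-tu')$, and on the other they equal $(1-tw)(w-t)(u'-tv)$.
\end{proof}

\begin{lem}[cf.\ \cite{IO}]\label{lem:refl}
Let $q=1$, $u=x/z$ and $v=1/(xz)$. Then
\[
R_1(u)B(z)R_1(v)B(x)=B(x)R_1(v)B(z)R_1(u).
\]
\end{lem}

\begin{proof}
We work in the basis $(G_\mu)$, in which $B$ is diagonal. If $\mu_1=\mu_2$, all four matrices act on $G_\mu$ by scalars. Otherwise they preserve the span of $G_\mu$ and $G_{s_1\mu}$. Put $y=a\hat\mu_1$, $y'=a\hat\mu_2$ and $\gamma=(1-t)/(y-y')$. By \eqref{eq:Gs}, on this span
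\[
\check R(u)=\begin{pmatrix}\gamma(y-uy')&(1-u)k\\(1-u)k'&\gamma(uy-y')\end{pmatrix},\qquad
B(z)\propto\begin{pmatrix}\beta(z)&0\\0&\beta'(z)\end{pmatrix}.
\]
Here $k$ and $k'$ are constants, $\beta(z)=(z-y)/(1-zy)$ and $\beta'(z)=(z-y')/(1-zy')$.

The diagonal entries of the two sides agree. Both off-diagonal entries reduce to $g\,\beta'(x)=g'\,\beta(x)$, where
\begin{align*}
g&=(y-uy')(1-v)\beta(z)+(1-u)(vy-y')\beta'(z),\\
g'&=(y-vy')(1-u)\beta(z)+(1-v)(uy-y')\beta'(z).
\end{align*}
We claim that
\[
g=\frac{(y-y')(z^2-1)}{xz(1-zy)(1-zy')}\,(x-y)(1-xy').
\]
After multiplication by $x$ both sides are quadratic in $x$, and they agree at $x=z$, $x=1/z$ and $x=y$. This proves the claim. Exchanging $y$ and $y'$ turns $g$ into $-g'$. So $g'$ is the same prefactor times $(x-y')(1-xy)$, and the required equality follows.
\end{proof}

\end{document}
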